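\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bfseries Reverse Minkowski-type inequalities\\ for a convex body and its reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Betke and Weil (1991) showed that, for given perimeter, the mixed area of a planar convex body $K$ and its reflection $-K$ is largest for the regular triangle. We study three natural forms of this problem in $\R^n$. For the mixed functional of translative integral geometry which governs Boolean models, we prove that the regular simplex is the unique maximizer in every dimension, and we find the optimal order of stability. For the mixed volume $V(-K,K[n-1])$, normalized by the surface area or by the product of mean width and surface area, we determine the suprema asymptotically as $n\to\infty$, with sharp constants. In these two problems the regular simplex is not extremal in high dimensions. A further result improves the reverse Minkowski inequality of B\"or\"oczky and Hug by an asymptotically sharp logarithmic factor.
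\end{abstract}

{\small\noindent\emph{Key words and phrases.} Mixed volume, Betke--Weil inequality, mean width, surface area, regular simplex, Boolean model, stability.\\
\emph{Mathematics Subject Classification.} Primary: 52A39, 52A40; secondary: 52A22, 52A23, 60D05.}

\section{Introduction}

Mixed volumes measure how convex bodies interact under Minkowski addition. We write $\cK^n$ for the family of nonempty compact convex sets in $\R^n$, $n\ge2$, and $V$ for the volume. The first mixed volume of $K,M\in\cK^n$ is given by
$$
nV(K,M[n-1])=\lim_{t\to0+}\frac{V(M+tK)-V(M)}{t}.
$$
Let $B^n$ be the Euclidean unit ball and $\kappa_n$ its volume. The intrinsic volumes are denoted by $V_j$. Thus $V_1$ is proportional to the mean width, and $F=2V_{n-1}$ is the surface area.

Minkowski's inequality bounds $V(K,M[n-1])$ from below. Betke and Weil \cite{BW} found two sharp upper bounds in the plane. The first, $8V(K,M)\le F(K)F(M)$, was extended to $\R^n$ by B\"or\"oczky and Hug \cite{BH}, who proved that
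\begin{equation}\label{BH}
V(K,M[n-1])\le\frac1n\,V_1(K)V_{n-1}(M).
\end{equation}
The second concerns a body and its reflection, so that the two arguments can no longer be varied separately.

\begin{theorem}[Betke, Weil (1991)]\label{thmBW}
Every $K\in\cK^2$ satisfies $V(K,-K)\le\frac{\sqrt3}{18}F(K)^2$.
\end{theorem}

Betke and Weil conjectured that regular triangles are the only two-dimensional extremizers. Bartha, Bencs, B\"or\"oczky and Hug \cite{BBBH} confirmed this by means of a stability estimate, whose proof is computer assisted. We are not aware of any version of Theorem~\ref{thmBW} for $n\ge3$.

Betke and Weil applied Theorem~\ref{thmBW} to Boolean models, where the mixed area enters through a translative integral formula. In $\R^n$ this formula reads
$$
\int_{\R^n}V_{n-2}(K\cap(M+x))\,dx=V_{n-2}(K)V(M)+\Psi(K,M)+V(K)V_{n-2}(M)
$$
(see \cite[Section 6.4]{SW}). The mixed functional $\Psi=V^{(n-2)}_{n-1,n-1}$ is expressed in terms of surface area measures by
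\begin{equation}\label{Psi}
\Psi(K,M)=\frac1{2\pi}\int_{\sph}\int_{\sph}\angle(u,v)\,\sin\angle(u,v)\,S_{n-1}(K,du)\,S_{n-1}(M,dv).
\end{equation}
For $n=2$ we have $\Psi(K,K)=2V(K,-K)$. Hence the following result contains Theorem~\ref{thmBW} and its equality case. We put
$$
\beta_n=\frac1{2\pi}\sqrt{\frac{n-1}{n+1}}\,\arccos\left(-\frac1n\right).
$$

\begin{theorem}\label{thmexact}
Let $K\in\cK^n$ with $\dim K\ge n-1$. Then
$$
\Psi(K,K)\le\beta_nF(K)^2,
$$
with equality if and only if $K$ is a regular $n$-simplex.
\end{theorem}

The order of stability depends on the dimension. Let
$$
\omega_2(\varepsilon)=\sqrt\varepsilon,\qquad \omega_3(\varepsilon)=\sqrt{\varepsilon\log(1/\varepsilon)},\qquad \omega_n(\varepsilon)=\varepsilon^{\frac1{n-1}}\quad\text{for }n\ge4 .
$$

\begin{theorem}\label{thmstab}
There are $\varepsilon_0,\gamma>0$, depending only on $n$, with the following property. If $K\in\cK^n$, $\dim K\ge n-1$, and
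$\Psi(K,K)\ge(1-\varepsilon)\beta_nF(K)^2$ for some $\varepsilon\in(0,\varepsilon_0]$, then there is a regular simplex $\Delta$ with centre $z$ such that
$$
(1-\gamma\,\omega_n(\varepsilon))(\Delta-z)\subset K-z\subset\Delta-z .
$$
\end{theorem}

The order $\omega_n$ is optimal for every $n$. For $n=2$ this is the main result of \cite{BBBH}. Our proof needs no computer, but unlike \cite{BBBH} it does not give explicit constants.

One can also keep the mixed volume itself in Theorem~\ref{thmBW}. We may then compare it with the volume of the ball $B_K$ which has the same surface area as $K$, or with the right side of \eqref{BH}. For $K\in\cK^n$ with $\dim K=n$, let
$$
\mathcal A(K)=\frac{V(-K,K[n-1])}{V(B_K)},\qquad
\mathcal B(K)=\frac{nV(-K,K[n-1])}{V_1(K)V_{n-1}(K)} .
$$
In the plane, maximizing either quotient is the problem solved by Theorem~\ref{thmBW}. In high dimensions the answer is different.

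\begin{theorem}\label{thmasymp}
As $n\to\infty$, the suprema over all $n$-dimensional $K\in\cK^n$ satisfy
$$
\text{\rm(i)}\quad \sup\mathcal A(K)=\left(\frac2e+o(1)\right)\frac n{\log n},\qquad\qquad
\text{\rm(ii)}\quad \sup\mathcal B(K)=(1+o(1))\sqrt{\frac2{\pi\log n}} .
$$
\end{theorem}

For a regular simplex $\Delta$ we have $\mathcal A(\Delta)\sim\sqrt{2\pi n/e}$ and $\mathcal B(\Delta)\sim1/\sqrt{\pi\log n}$. So it misses the first supremum by a factor of order $\sqrt n/\log n$, and the second by the factor $\sqrt2$. Both suprema are asymptotically attained by the convex hull of a regular $k$-simplex and an orthogonal $(n-k)$-ball, with $k\sim2n/\log n$ in (i) and $k\sim\sqrt n\log n$ in (ii). Theorem~\ref{thmasymp} is only asymptotic: we do not determine the maximizers of $\mathcal A$ or $\mathcal B$ for any fixed $n\ge3$.

Part (ii) rests on an improvement of \eqref{BH} for arbitrary pairs of bodies. If $\dim K\ge1$ and $\dim M=n$, we define
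$$
N(K,M)=\frac{V(K,M[n-1])}{\max\{V(S,M[n-1]):S\subset K\text{ is a segment}\}}\ge1 .
$$

\begin{theorem}\label{thmlog}
There are absolute constants $N_0,\gamma>0$ such that, if $K,M\in\cK^n$, $\dim K\ge1$, $\dim M=n$ and $N=N(K,M)\ge N_0$, then
$$
V(K,M[n-1])\le\left(1+\gamma\sqrt{\frac{\log\log N}{\log N}}\right)\frac1{\sqrt{\pi\log N}}\cdot\frac1n\,V_1(K)V_{n-1}(M).
$$
\end{theorem}

The factor $1/\sqrt{\pi\log N}$ is asymptotically best possible, since $N(-\Delta,\Delta)=n$.

The proof of Theorem~\ref{thmexact} is a linear programming bound in the tradition of Delsarte, Yudin, and Cohn and Kumar \cite{CK}. Closely related arguments single out the regular simplex for other kernels in \cite{BFG} and \cite{NOP}. The proof of Theorem~\ref{thmlog} is a Sudakov-type minoration which uses the change of measure from the strong converse for the Gaussian channel (see \cite{Wolfowitz}). For Theorem~\ref{thmasymp}~(i) we compare products of eigenvalues with volumes, an idea familiar from \cite{CT}.

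Section~\ref{secprel} fixes the notation. Theorems~\ref{thmexact} and~\ref{thmstab} are proved in Section~\ref{secexact}, which also contains the application to Boolean models. Sections~\ref{seclog} and~\ref{secasymp} are devoted to Theorems~\ref{thmlog} and~\ref{thmasymp}.

\section{Preliminaries}\label{secprel}

Our reference for convex geometry is \cite{S14}. We write $o$ for the origin, $\|\cdot\|$ for the Euclidean norm (the Hilbert--Schmidt norm in the case of matrices), $t_+=\max\{t,0\}$, and $h_K$ for the support function of $K$. If $K$ has interior points, its exterior unit normal $\nu_K(x)$ is unique for $\cH^{n-1}$-almost all $x\in\partial K$, and $S_{n-1}(K,\cdot)$ is the image of $\cH^{n-1}$ under $\nu_K$.

For $\dim M\ge n-1$ let $\mu_M=S_{n-1}(M,\cdot)/F(M)$. This is a probability measure on $\sph$ which is \emph{centred}, that is, $\int u\,\mu_M(du)=o$. We have
\begin{equation}\label{mixed}
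nV(K,M[n-1])=F(M)\int h_K\,d\mu_M .
\end{equation}
We shall use the quantities
\begin{equation}\label{mrho}
m(K,M)=\int h_K\,d\mu_M,\qquad \varrho(K,M)=\max_{z\in K-K}\int\langle z,u\rangle_+\,\mu_M(du).
\end{equation}
By \eqref{mixed}, $N(K,M)=m(K,M)/\varrho(K,M)$. If $\dim K=n$, we further put
$$
\lambda(K)=\frac{V(-K,K[n-1])}{V(K)},\qquad r(K)=\frac{nV(K)}{F(K)} .
$$
Every segment $S\subset-K$ has a translate in $K$, so that $V(S,K[n-1])\le V(K)$. Hence
\begin{equation}\label{chord}
m(-K,K)=\lambda(K)\,r(K),\qquad \varrho(-K,K)\le r(K).
\end{equation}
In this notation,
\begin{equation}\label{AB}
\mathcal A(K)=\lambda(K)\left(\frac{\kappa_n\,r(K)^n}{V(K)}\right)^{\frac1{n-1}},\qquad
\mathcal B(K)=\frac{2\lambda(K)\,r(K)}{V_1(K)} .
\end{equation}

If $G$ is a standard Gaussian vector in $\R^n$, then $V_1(K)=\sqrt{2\pi}\,\E h_K(G)$. The monotonicity of $V_1$ gives $\diam K\le V_1(K)$. Finally, we recall that
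\begin{equation}\label{kappa}
V(K[j],B^n[n-j])=\frac{\kappa_{n-j}}{\binom nj}V_j(K),\qquad
\sqrt{\frac i{2\pi}}\le\frac{\kappa_{i-1}}{\kappa_i}\le\sqrt{\frac{i+1}{2\pi}} .
\end{equation}

\section{Proofs of Theorem~\ref{thmexact} and Theorem~\ref{thmstab}}\label{secexact}

In this section, $c$ and $C$ denote positive constants which depend only on $n$ and may change from line to line. For a centred probability measure $\mu$ on $\sph$, let
$$
J(\mu)=\iint\angle(u,v)\sin\angle(u,v)\,\mu(du)\,\mu(dv),\qquad Q(\mu)=\int u\otimes u\,\mu(du),
$$
$$
R(\mu)=\iint(1-\langle u,v\rangle)\left(\langle u,v\rangle+\frac1n\right)^2\mu(du)\,\mu(dv).
$$
Both theorems are derived from the following estimate, where $I$ is the identity matrix.

\begin{proposition}\label{propenergy}
Every centred probability measure $\mu$ on $\sph$ satisfies
$$
J(\mu)\le2\pi\beta_n-\frac13\left\|Q(\mu)-\frac1nI\right\|^2-\frac1{15}R(\mu).
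$$
Moreover, $J(\mu)=2\pi\beta_n$ if and only if $\mu$ is uniformly distributed on the vertices of a regular $n$-simplex.
\end{proposition}

\begin{proof}
For $\alpha=\angle(u,v)$ let $t=\cos\alpha$ and $y=(1-t)/2=\sin^2(\alpha/2)$. We use the classical expansion
$$
\frac{\arcsin x}{\sqrt{1-x^2}}=\sum_{j\ge0}a_jx^{2j+1},\qquad a_j=\frac{4^j\,j!^2}{(2j+1)!},
$$
whose coefficients $1,\frac23,\frac8{15},\ldots$ decrease to $0$. It shows that, for $y\in[0,1]$,
\begin{equation}\label{kernel}
\alpha\sin\alpha=4\sqrt{y(1-y)}\,\arcsin\sqrt y=y\,(4-\psi(y)),\qquad \psi(y)=4\sum_{j\ge1}(a_{j-1}-a_j)\,y^j .
\end{equation}
The series $\psi(y)=\frac43y+\frac8{15}y^2+\cdots$ has positive coefficients. Thus, with $y_0=\frac{n+1}{2n}$, we have $\psi'(y_0)\ge\frac43$ and
\begin{equation}\label{tangent}
\psi(y)\ge\psi(y_0)+\psi'(y_0)(y-y_0)+\frac8{15}(y-y_0)^2\qquad\text{for }y\in[0,1].
\end{equation}

Let $\E$ denote integration with respect to $\mu\otimes\mu$. Since $\mu$ is centred and $\tr Q(\mu)=1$, we have $\E t=0$ and $\E t^2=\|Q(\mu)\|^2=\frac1n+\|Q(\mu)-\frac1nI\|^2$. Consequently,
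$$
\E y=\frac12,\qquad \E[y(y-y_0)]=\frac14\left\|Q(\mu)-\frac1nI\right\|^2,\qquad \E[y(y-y_0)^2]=\frac18R(\mu).
$$
We multiply \eqref{tangent} by $y$, integrate, and use \eqref{kernel}. This gives
$$
J(\mu)\le\frac{4-\psi(y_0)}2-\frac13\left\|Q(\mu)-\frac1nI\right\|^2-\frac1{15}R(\mu).
$$
The value $y_0$ corresponds to $t=-1/n$, so \eqref{kernel} yields
$$
\frac{4-\psi(y_0)}2=\frac n{n+1}\sqrt{1-\frac1{n^2}}\,\arccos\left(-\frac1n\right)=2\pi\beta_n .
$$
The middle expression is the value of $J$ at the uniform distribution on the vertices of a regular simplex.

Conversely, suppose that $J(\mu)=2\pi\beta_n$. Then $R(\mu)=0$, so distinct points of the support have scalar product $-1/n$, and there are at most $n+1$ of them. They span $\R^n$ because $Q(\mu)=\frac1nI$, and they are linearly dependent because $\mu$ is centred. Hence they are the vertices of a regular $n$-simplex. Since $\mu$ is centred, their weights are equal.
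\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmexact}]
By \eqref{Psi}, we have $2\pi\Psi(K,K)=F(K)^2J(\mu_K)$. The assertion follows from Proposition~\ref{propenergy} and Minkowski's uniqueness theorem.
\end{proof}

\noindent{\bf Remark.} Let $Z$ be the Boolean model generated by a stationary Poisson process $X$ of convex particles with $\overline V_{n-1}(X)>0$, where bars denote densities. By \cite[Theorem 9.1.5]{SW},
$$
\overline V_{n-2}(Z)=e^{-\overline V_n(X)}\left(\overline V_{n-2}(X)-\tfrac12\overline\Psi(X,X)\right).
$$
Here $\overline\Psi(X,X)$ is the integral \eqref{Psi} for the mean surface area measure of $X$, which is centred and has total mass $2\overline V_{n-1}(X)$. Proposition~\ref{propenergy} therefore gives, without any isotropy assumption,
$$
\overline V_{n-2}(Z)\ge e^{-\overline V_n(X)}\left(\overline V_{n-2}(X)-2\beta_n\overline V_{n-1}(X)^2\right).
$$
Equality holds precisely if almost all particles of dimension at least $n-1$ are homothetic to one regular simplex. The planar inequality is due to Betke and Weil \cite{BW}.

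\medskip

For Theorem~\ref{thmstab} we first establish stability on the level of measures.

\begin{lemma}\label{lemmeasure}
Let $\mu$ be a centred probability measure on $\sph$ with $J(\mu)\ge(1-\varepsilon)2\pi\beta_n$, where $\varepsilon>0$ is sufficiently small in terms of $n$. Then there is a regular simplex with vertices $v_0,\ldots,v_n\in\sph$ such that $d(u)=\min_i\|u-v_i\|$ satisfies $\int d^2\,d\mu\le C\varepsilon$.
\end{lemma}

\begin{proof}
For $u\in\sph$ consider the unit vector $w(u)=(\sqrt n\,u,1)/\sqrt{n+1}\in\R^{n+1}$, and let
$$
s(u,v)=\langle w(u),w(v)\rangle=\frac{n\langle u,v\rangle+1}{n+1},\qquad q=s^2(1-s)\ge0 .
$$
By Proposition~\ref{propenergy}, $\iint q\,d\mu\,d\mu\le C\varepsilon$, and $\int w\otimes w\,d\mu$ differs from $\frac1{n+1}I$ by at most $C\sqrt\varepsilon$. Hence independent random vectors $u_0,\ldots,u_n$ with distribution $\mu$ satisfy
$$
\E\det(w(u_0),\ldots,w(u_n))^2=(n+1)!\,\det\int w\otimes w\,d\mu\ge c .
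$$
The determinant on the left has absolute value at most $1$. By Markov's inequality, we can therefore fix $u_0,\ldots,u_n$ such that, for all $i\ne j$,
$$
|\det(w(u_0),\ldots,w(u_n))|\ge c,\qquad q(u_i,u_j)\le C\varepsilon,\qquad \int q(u_i,u)\,\mu(du)\le C\varepsilon .
$$
The first condition implies $1-s(u_i,u_j)\ge c$, and then the second gives $|\langle u_i,u_j\rangle+\frac1n|\le C\sqrt\varepsilon$. Polar decomposition of the matrix $(u_1,\ldots,u_n)$ provides a regular simplex with $\|u_i-v_i\|\le C\sqrt\varepsilon$ for $i\ge1$. The same bound follows for $i=0$ by taking scalar products with $v_1,\ldots,v_n$.

The first condition also shows that $\max_i|s(u_i,u)|\ge c$ for every $u\in\sph$. Thus
$$
\min_i\|u-u_i\|^2\le C\min_i\,(1-s(u_i,u))\le C\sum_iq(u_i,u),
$$
and integration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstab}]
We normalize $F(K)=1$ and let $\varepsilon$ be small. By Proposition~\ref{propenergy}, we have $\int\langle u,e\rangle^2\,\mu_K(du)\ge\frac1{2n}$ for all $e\in\sph$. Hence $\dim K=n$, and every hyperplane projection of $K$ has $(n-1)$-volume at least $\frac1{4n}$. For a longest segment $S\subset K$ we get $\diam K\le4n^2V(S,K[n-1])\le4n^2V(K)$. So $\diam K\le C$ by the isoperimetric inequality.

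After a rotation, the vectors $v_0,\ldots,v_n$ in Lemma~\ref{lemmeasure} do not depend on $K$, and
\begin{equation}\label{energy}
\int_{\partial K}d(\nu_K(x))^2\,\cH^{n-1}(dx)\le C\varepsilon .
\end{equation}
Let $\Delta$ be the simplex circumscribed about $K$ with exterior normals $v_0,\ldots,v_n$, and let $\delta$ be the Hausdorff distance of $K$ and $\Delta$. Since $\Delta\subset K+\delta B^n$, the inner parallel body of $\Delta$ at distance $\delta$ is contained in $K$. The inradius of $\Delta$ is at least $c$, because $F(\Delta)\ge1$. It is therefore sufficient to prove that $\delta\le C\omega_n(\varepsilon)$ for small $\varepsilon$.

Suppose that this fails. Then there is a sequence of bodies $K$ along which $\varepsilon\to0$ and $\delta/\omega_n(\varepsilon)\to\infty$. We suppress the index and pass to subsequences freely. After translations, $K$ converges to a body whose surface area measure has mass $1$ and, by \eqref{energy}, is concentrated on $\{v_0,\ldots,v_n\}$. This body is a simplex with normals $v_0,\ldots,v_n$, and hence $\delta\to0$.

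Some vertex of $\Delta$ has distance $\delta$ from $K$. We may assume that it is the origin and lies opposite to the facet with normal $v_0$. Put $\ell_i(x)=-\langle x,v_i\rangle$ and $\Gamma=\{x:\ell_1(x),\ldots,\ell_n(x)\ge0\}$. There is $\rho_0>0$, depending only on $n$, such that eventually
\begin{equation}\label{sandwich}
\{x\in\rho_0B^n:\ell_1(x),\ldots,\ell_n(x)\ge\delta\}\subset K\subset\Gamma .
\end{equation}

\medskip
\noindent{\bf Step 1.} We show that, near the origin, $K$ keeps a distance of order $\delta$ from one facet of $\Gamma$.

The sets $\delta^{-1}K$ converge locally to a closed convex set $K_\infty$. It has distance $1$ from $o$, and by \eqref{sandwich} it lies between a translate of $\Gamma$ and $\Gamma$. The integral \eqref{energy} for $\delta^{-1}K$ is at most $C\varepsilon/\delta^{n-1}$. This tends to $0$, since $\omega_n(\varepsilon)^{n-1}\ge\varepsilon$. Support measures are weakly continuous and locally determined \cite[Section 4.2]{S14}, so almost all boundary points of $K_\infty$ have one of the normals $v_0,\ldots,v_n$. Hence $K_\infty$ is an intersection of halfspaces with these normals. The two inclusions now force $K_\infty=\Gamma+p$, where $p\in\Gamma$ and $\|p\|\ge1$.

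We may assume that $\ell_1(p)\ge c$. For $\rho\ge\delta$ let
$$
f(\rho)=\min\{\ell_1(x):x\in K,\ \|x\|\le\rho\}.
$$
For every fixed $\Lambda\ge1$ we then have, eventually,
\begin{equation}\label{start}
f(\Lambda\delta)\ge c\,\delta .
\end{equation}

\medskip
\noindent{\bf Step 2.} We bound the decrease of $f$ from one scale to the next.

Fix a point $y_*$ in the relative interior of the facet $\Gamma\cap v_1^\perp$ with $\|y_*\|=\frac34$. Choose $\eta\in(0,\frac1{16})$ such that $\ell_2,\ldots,\ell_n\ge\eta$ on $\{y\in v_1^\perp:\|y-y_*\|\le2\eta\}$. Let $\Lambda\ge2/\eta$ and $\Lambda\delta\le\rho\le\rho_0$. By \eqref{sandwich}, we have $y-\delta v_1\in K$ whenever $y\in v_1^\perp$ and $\|y-\rho y_*\|\le2\eta\rho$. Over this disc, the boundary of $K$ in direction $v_1$ thus consists of the points $y-\varphi(y)v_1$, where $\varphi$ is convex and $0\le\varphi\le\delta$.

Let $P_\rho$ be the part of this graph where $\|y-\rho y_*\|\le\eta\rho$. There we have $\|\nabla\varphi\|\le1/(\eta\Lambda)$. We fix $\Lambda=\Lambda(n)$ so large that $d(\nu_K)=\|\nu_K-v_1\|$ on $P_\rho$. Note that $\cH^{n-1}(P_\rho)\ge c\rho^{n-1}$, and that $\rho/2<\|x\|\le\rho$ for $x\in P_\rho$.

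Let $E(\rho)$ be the contribution of $P_\rho$ to \eqref{energy}. Some $x\in P_\rho$ satisfies $\|\nu_K(x)-v_1\|^2\le CE(\rho)\rho^{1-n}$. For every $x'\in K$ we have $\langle x'-x,\nu_K(x)\rangle\le0$, and therefore
\begin{equation}\label{scale}
f(\rho)\le\ell_1(x)\le\ell_1(x')+C\,\|x'-x\|\,\rho^{\frac{1-n}2}\sqrt{E(\rho)} .
\end{equation}

\medskip
\noindent{\bf Step 3.} We sum over the scales $\rho_j=2^{j-1}\Lambda\delta$, $j=1,\ldots,k$, where $\rho_0/2<\rho_k\le\rho_0$.

For $j<k$ we apply \eqref{scale} with $\rho=\rho_j$ and a point $x'$ which realizes $f(\rho_{j+1})$. For $j=k$ we take $x'\in K$ with $\ell_1(x')=0$, which exists because $\Delta$ is circumscribed about $K$. In each case $\|x'-x\|\le C\rho_j$. The sets $P_{\rho_j}$ are disjoint, so \eqref{start}, \eqref{energy} and the Cauchy--Schwarz inequality give
$$
\delta^2\le C\left(\sum_{j=1}^k\rho_j^{\frac{3-n}2}\sqrt{E(\rho_j)}\right)^2\le C\varepsilon\sum_{j=1}^k\rho_j^{3-n}.
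$$
If $n=2$, the last sum is at most $C$. If $n=3$, it is at most $C\log(1/\delta)\le C\log(1/\varepsilon)$, since eventually $\delta\ge\sqrt\varepsilon$. If $n\ge4$, it is at most $C\delta^{3-n}$. In all cases $\delta\le C\omega_n(\varepsilon)$, which is a contradiction.
\end{proof}

\noindent{\bf Remark.} To see that $\omega_n$ is optimal, note that \eqref{tangent} is reversed if $\frac8{15}$ is replaced by a large constant. Let $\mu$ be centred and $\sigma=\int d^2\,d\mu$. Then $R(\mu)\le C\sigma$. The Voronoi cells of $v_0,\ldots,v_n$ have masses $\frac1{n+1}+O(\sqrt\sigma)$, so that also $\|Q(\mu)-\frac1nI\|^2\le C\sigma$. Hence $2\pi\beta_n-J(\mu)\le C\sigma$.

For $n=2$, an isosceles triangle with apex angle $\frac\pi3+\delta$ has $\sigma\le C\delta^2$. For $n\ge4$, truncating a vertex of $\Delta$ at depth $\delta$ gives $\sigma\le C\delta^{n-1}$. For $n=3$, let $\Delta=\{x\in\Gamma:\ell_1+\ell_2+\ell_3\le1\}$ and
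$$
K=\left\{x\in\Delta:\ell_1(x)\ge a\log\frac2{\ell_2(x)+\ell_3(x)+\delta}\right\},\qquad a=\frac\delta{\log(1/\delta)} .
$$
Here $\sigma\le Ca^2\int_0^1s(s+\delta)^{-2}\,ds\le C\delta^2/\log(1/\delta)$. None of these bodies is within distance $o(\delta)$ of a regular simplex. This is clear for $n=2$. For $n\ge3$, the middle parts of the facets would force such a simplex to be within $o(\delta)$ of $\Delta$, whereas a vertex of $\Delta$ has distance at least $c\delta$ from the body.

\section{Proof of Theorem~\ref{thmlog}}\label{seclog}

The idea is that the support points of $K$ at random normals of $M$ are almost biorthogonal to these normals, which forces a large mean width. We abbreviate the quantities \eqref{mrho} by $m$ and $\varrho$, and we write $W=\E h_K(G)$.

\begin{lemma}\label{lemsudakov}
Let $k\ge2$ be an integer, and let $s,\tau>0$ satisfy $s+\tau=\sqrt{2\log k}$. Then
$$
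W\ge s\left(m-(k-1)\varrho-2e^{-\tau^2/2}\diam K\right).
$$
\end{lemma}

\begin{proof}
All quantities are translation invariant, so we assume that $o\in K$. Choose a Borel map $x:\sph\to K$ with $\langle x(u),u\rangle=h_K(u)$. For fixed $u_1,\ldots,u_k\in\sph$, let $x_i=x(u_i)$ and
$$
e_i=\sum_{j\ne i}\langle x_j,u_i\rangle_+,\qquad D_i=\{y\in\R^n:\langle x_i,y\rangle>\langle x_j,y\rangle\text{ for all }j\ne i\},\qquad p_i=\BP(G+su_i\in D_i).
$$
The random variable $h_K(G)-\langle x_i,G\rangle$ is nonnegative and has mean $W$. If $G+su_i\notin D_i$, then for some $j\ne i$ we have
$$
h_K(G)-\langle x_i,G\rangle\ge\langle x_j-x_i,G\rangle\ge s\langle x_i-x_j,u_i\rangle\ge s\,(h_K(u_i)-e_i).
$$
Since $0\le h_K(u_i)\le\diam K$, it follows that
\begin{equation}\label{Wi}
W\ge s\,(h_K(u_i)-e_i)(1-p_i)\ge s\,(h_K(u_i)-e_i-p_i\diam K).
\end{equation}

The distribution of $G+su_i$ has the density $\exp(s\langle u_i,y\rangle-s^2/2)$ with respect to that of $G$. On the halfspace $\{y:\langle u_i,y\rangle\le s+\tau\}$, this density is at most $\exp(s^2/2+s\tau)=ke^{-\tau^2/2}$. The probability that $G+su_i$ lies outside this halfspace is at most $e^{-\tau^2/2}$. Hence
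$$
p_i\le e^{-\tau^2/2}\,\bigl(1+k\,\BP(G\in D_i)\bigr).
$$
The sets $D_i$ are disjoint, so $\frac1k\sum_ip_i\le2e^{-\tau^2/2}$.

Now we average \eqref{Wi} over $i$ and integrate with respect to $\mu_M^{\otimes k}$. The term $h_K(u_i)$ has mean $m$. The term $e_i$ has mean at most $(k-1)\varrho$, because $x_j\in K\subset K-K$ is independent of $u_i$ for $j\ne i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlog}]
Let $L=\log N$ be large, and choose
$$
k=\lceil N/L\rceil,\qquad \tau=\sqrt{2\log L},\qquad s=\sqrt{2\log k}-\tau .
$$
Then $(k-1)\varrho\le m/L$ and $e^{-\tau^2/2}=1/L$. As $\diam K\le\sqrt{2\pi}\,W$, Lemma~\ref{lemsudakov} yields
$$
s\,m\left(1-\frac1L\right)\le W\left(1+\frac{2\sqrt{2\pi}\,s}L\right).
$$
We have $s=\sqrt{2L}\,\bigl(1-O(\sqrt{\log L/L})\bigr)$, with an absolute implied constant. Thus
$$
m\le\left(1+\gamma\sqrt{\frac{\log L}L}\right)\frac W{\sqrt{2L}}=\left(1+\gamma\sqrt{\frac{\log L}L}\right)\frac{V_1(K)}{2\sqrt{\pi L}} .
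$$
By \eqref{mixed}, $nV(K,M[n-1])=2mV_{n-1}(M)$, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thmasymp}}\label{secasymp}

The next lemma shows that a body with large $N(K,M)$ is large in about $N(K,M)$ directions.

\begin{lemma}\label{lemeigen}
Let $K,M\in\cK^n$ be $n$-dimensional, let $r\ge\varrho(K,M)$ and $\varepsilon>0$. If $j$ is an integer with $1\le j\le m(K,M)/r-\varepsilon n$, then $j\le n$ and $V_j(K)\ge(\varepsilon r)^j$.
\end{lemma}

\begin{proof}
We assume that $o\in K$ and choose $x:\sph\to K$ as in the proof of Lemma~\ref{lemsudakov}. The linear map
$$
Az=\int\langle z,u\rangle\,x(u)\,\mu_M(du)
$$
has trace $m(K,M)$. Let $z\in K-K$. Since $\mu_M$ is centred, the positive and the negative part of $\langle z,\cdot\rangle$ have the same integral, and this is at most $r$. By the convexity of $K$, it follows that $Az\in r(K-K)$. Hence the complex eigenvalues of $A$ can be ordered so that $r\ge|\zeta_1|\ge\cdots\ge|\zeta_n|$. In particular, $m(K,M)\le nr$ and $j\le n$. From
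$$
(j+\varepsilon n)\,r\le\tr A\le(j-1)r+n|\zeta_j|
$$
we deduce that $|\zeta_j|\ge\varepsilon r$.

The product $\zeta_1\cdots\zeta_j$ is an eigenvalue of the exterior power
$$
\textstyle\bigwedge^j\displaystyle A=\frac1{j!}\int\bigl(x(u_1)\wedge\cdots\wedge x(u_j)\bigr)\otimes(u_1\wedge\cdots\wedge u_j)\,d\mu_M^{\otimes j}.
$$
Here $\|u_1\wedge\cdots\wedge u_j\|\le1$. Moreover, $\frac1{j!}\|x(u_1)\wedge\cdots\wedge x(u_j)\|$ is the $j$-volume of a simplex contained in $K$, so it is at most $V_j(K)$. Therefore $(\varepsilon r)^j\le|\zeta_1\cdots\zeta_j|\le V_j(K)$.
\end{proof}

Next we describe the asymptotically extremal bodies. For $1\le k\le n-1$, let $T\subset\R^k$ be a regular $k$-simplex with centre $o$ and inradius $b$. Its circumradius is $kb$, and
\begin{equation}\label{volT}
V_k(T)=\frac{k^{k/2}(k+1)^{(k+1)/2}}{k!}\,b^k\le(e^2b)^k .
\end{equation}

\begin{lemma}\label{lemexample}
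For $a>0$ let $K=\conv(T\cup aB^{n-k})\subset\R^k\times\R^{n-k}$. Then
$$
\lambda(K)=k,\qquad r(K)=(a^{-2}+b^{-2})^{-1/2},\qquad V(K)=\binom nk^{-1}V_k(T)\,\kappa_{n-k}\,a^{n-k},
$$
and $\E h_K(G)\le kb\sqrt{2\log(k+1)}+a\sqrt n$.
\end{lemma}

\begin{proof}
The gauge function of $K$ is the sum of the gauge functions of $T$ and $aB^{n-k}$, which gives the volume. It also shows that almost every exterior normal of $K$ has the form $\nu=r\,(u/b,w/a)$, where $u$ is a facet normal of $T$, $w\in\R^{n-k}$ is a unit vector, and $r=(a^{-2}+b^{-2})^{-1/2}$.

We have $h_K(x,y)=\max\{h_T(x),a\|y\|\}$, $h_T(u)=b$ and $h_T(-u)=kb$. Hence $h_K(\nu)=r$ and $h_K(-\nu)=kr$, and \eqref{mixed} gives the values of $r(K)$ and $\lambda(K)$. The last assertion follows from $h_K(x,y)\le h_T(x)+a\|y\|$ and the standard bound for the expected maximum of $k+1$ Gaussian variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmasymp}]
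Throughout the proof, $n$ is large. We write $\lambda=\lambda(K)$ and $r=r(K)$.

\medskip
\noindent{\bf Step 1.} We prove the upper bound in (i).

Normalize $F(K)=n\kappa_n$. Then $r=V(K)/\kappa_n\le1$ by the isoperimetric inequality, and $\mathcal A(K)=\lambda r$. Let $\varepsilon=(\log n)^{-2}$. If $\lambda<2\varepsilon n+1$, there is nothing to prove. Otherwise $j=\lfloor\lambda-\varepsilon n\rfloor$ satisfies $j\ge\varepsilon n$. By \eqref{chord}, Lemma~\ref{lemeigen} applies to the pair $(-K,K)$ and gives $V_j(K)\ge(\varepsilon r)^j$.

By the Alexandrov--Fenchel inequality, the sequence $W_i=V(K[n-i],B^n[i])$ is log-concave, and $W_0/W_1=r$. Hence $W_0\ge r^{n-j}W_{n-j}$, and \eqref{kappa} yields
\begin{equation}\label{rbound}
r=\frac{V(K)}{\kappa_n}\ge r^n\,\varepsilon^j\,\frac{\kappa_{n-j}}{\kappa_n}\binom nj^{-1}.
\end{equation}
Again by \eqref{kappa}, and since $j\ge\varepsilon n$, we have
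$$
\frac{\kappa_{n-j}}{\kappa_n}\ge\left(\frac{n!}{(n-j)!\,(2\pi)^j}\right)^{1/2}\ge\left(\frac n{2\pi e}\right)^{j/2},\qquad \binom nj\le\left(\frac e\varepsilon\right)^j .
$$
Thus \eqref{rbound} implies that $r^{n-1}\le e^{-j\theta}$, where
$$
\theta=\log\frac{\varepsilon^2\sqrt n}{12}=\left(\frac12+o(1)\right)\log n .
$$
Using $te^{-t}\le1/e$, we conclude that
$$
\mathcal A(K)\le(j+1+\varepsilon n)\,e^{-j\theta/n}\le\frac n{e\theta}+1+\varepsilon n=\left(\frac2e+o(1)\right)\frac n{\log n}.
$$

\medskip
\noindent{\bf Step 2.} We prove the upper bound in (ii).

Minkowski's inequality for $V(K,B^n[n-1])$ and for $V(B^n,K[n-1])$, together with \eqref{kappa}, gives
$$
\frac{V_1(K)V_{n-1}(K)}{nV(K)}\ge\frac{n\kappa_n}{2\kappa_{n-1}}\ge\sqrt n .
$$
By \eqref{chord}, it follows that $N(-K,K)\ge\lambda\ge\sqrt n\,\mathcal B(K)$. We may assume that $\mathcal B(K)\ge1/\log n$. Then $N(-K,K)\ge\sqrt n/\log n$, and Theorem~\ref{thmlog} shows that
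$$
\mathcal B(K)\le\frac{1+o(1)}{\sqrt{\pi\log(\sqrt n/\log n)}}=(1+o(1))\sqrt{\frac2{\pi\log n}} .
$$

\medskip
\noindent{\bf Step 3.} We prove the lower bounds, using the bodies from Lemma~\ref{lemexample}.

For (i), take $k=\lfloor2n/\log n\rfloor$, $a=1$ and $b=\log n$. By \eqref{kappa}, we have $\kappa_{n-k}/\kappa_n\le n^{k/2}$. Together with \eqref{volT}, this gives
$$
\log\frac{V(K)}{\kappa_nr^n}\le\frac k2\log n+k\log(e^2b)+\frac n{2b^2}=n+o(n).
$$
Hence \eqref{AB} yields $\mathcal A(K)\ge ke^{-1-o(1)}$, as required.

For (ii), take $k=\lfloor\sqrt n\log n\rfloor$, $a=1/\sqrt n$ and $b=1/k$. Then $\lambda r=k/\sqrt{k^2+n}\to1$, and
$$
V_1(K)\le\sqrt{2\pi}\left(\sqrt{2\log(k+1)}+1\right)=(1+o(1))\sqrt{2\pi\log n}.
$$
Now \eqref{AB} yields $\mathcal B(K)\ge(1-o(1))\sqrt{2/(\pi\log n)}$.
\end{proof}

\noindent{\bf Remark.} The regular simplex $\Delta$ fails to maximize $\mathcal A$ for every $n\ge10$. Indeed, the bipyramid $K$ with $k=n-1$, $a=\sqrt n$ and $b=\sqrt{n/(n-1)}$ has $r(K)=1$ and $V(K)=2n^n/n!$. By \eqref{AB} and \eqref{volT}, the inequality $\mathcal A(K)>\mathcal A(\Delta)$ is equivalent to
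$$
\frac{\sqrt{n+1}}2\left(1+\frac1n\right)^{n/2}>\left(1+\frac1{n-1}\right)^{n-1}.
$$
For $n=10$ the two sides are $2.67\ldots$ and $2.58\ldots$, and for $n\ge11$ the left side exceeds $e$.

\end{document}
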